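\documentclass[12pt,journal]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]
\newtheorem{problem}{Problem}[section]
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\operatorname{exc}}

\begin{document}

\title{When do separating hash families\\ have a universe of optimal order?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p_t(N,q)$ be the largest size of the universe of a $t$-perfect hash family with $N$ functions and $q$ symbols, and write $N=(k-1)(t-1)+r$ with $1\le r\le t-1$. It is known that $q^{k-o(1)}\le p_t(N,q)=O(q^k)$. For every $k\ge2$, we prove that $p_t(N,q)=\Theta(q^k)$ if $2r\ge t$, and that $p_t(N,q)=o(q^k)$ if $2r\le t-k+1$. We obtain similar bounds for separating hash families of every type. They leave at most $k-2$ values of $r$ undecided, and none if one part of the type is large. The case $k=2$ solves a problem of Wei, Zhang and Ge. The construction uses a sequence of blocks of growing length, each of which stores the carries of the next one.
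\end{abstract}

\begin{IEEEkeywords}
separating hash family, perfect hash family, tree packing, regularity.
\end{IEEEkeywords}

\section{Introduction}

Let $w_1,\ldots,w_t$ be positive integers with $t\ge2$, and put $u=\sum_i w_i$. An $N\times n$ array over $q$ symbols is a \emph{separating hash family} $SHF(N;n,q,\{w_1,\ldots,w_t\})$ if, for any pairwise disjoint sets of columns of sizes $w_1,\ldots,w_t$, there is a row in which no symbol occurs in two different sets. The columns form the \emph{universe}, and the multiset $\{w_1,\ldots,w_t\}$ is the \emph{type}. This definition is due to Stinson, Wei and Chen~\cite{SWC}. It covers frameproof codes, which have type $\{1,w\}$, and $t$-\emph{perfect hash families}, which have type $\{1,\ldots,1\}$. We write $C(N,q,\{w_1,\ldots,w_t\})$ for the largest possible $n$, and $p_t(N,q)$ in the perfect case.

Throughout, $N$ and the type are fixed and $q$ tends to infinity. We write
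\begin{equation}\label{eq:N}
N=(k-1)(u-1)+r,\qquad 1\le r\le u-1,
\end{equation}
so that $k=\lceil N/(u-1)\rceil$. Blackburn, Etzion, Stinson and Zaverucha~\cite{BESZ} proved that
\begin{equation}\label{eq:BESZ}
C(N,q,\{w_1,\ldots,w_t\})=O(q^k).
\end{equation}
This order is attained trivially for $k=1$, so we assume $k\ge2$. It is also attained for $r=u-1$~\cite{B00} and for frameproof codes~\cite{B03}. However, it is not always attained. Extending results of Shangguan and Ge~\cite{SG}, Ge, Shangguan and Wang~\cite{GSW} proved the upper bound and Wei, Zhang and Ge~\cite{WZG} proved the lower bound in the following theorem.

\begin{theorem}\label{thm:WZG}
(See \cite{WZG}.) If the type is not of the form $\{1,w\}$, then $q^{2-o(1)}<C(u,q,\{w_1,\ldots,w_t\})=o(q^2)$.
\end{theorem}

This is the case $k=2$, $r=1$. Recently, Wei and Ge extended the lower bound to all lengths, answering a question from~\cite{BESZ}.

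\begin{theorem}\label{thm:WG}
(See \cite{WG}.) For every $N$ and every type, $C(N,q,\{w_1,\ldots,w_t\})\ge q^{k-o(1)}$.
\end{theorem}

The exponent is therefore known, and the following question remains. Its case $k=2$ is the open problem posed at the end of~\cite{WZG}.

\begin{question}\label{q:main}
For which lengths and types is $C(N,q,\{w_1,\ldots,w_t\})=\Theta(q^k)$, and for which is it $o(q^k)$?
\end{question}

We answer this question for all but at most $k-2$ values of $r$. Put
\[
w=\max_i w_i,\qquad \nu=\min\left\{\left\lfloor\frac{u-1}{2}\right\rfloor,\ u-w-1\right\}.
\]

\begin{theorem}\label{thm:main}
Let $k\ge2$ and let $N$ be as in \eqref{eq:N}.
\begin{itemize}
\item[(1)] If $r>\nu$, then $C(N,q,\{w_1,\ldots,w_t\})=\Theta(q^k)$.
\item[(2)] If $r\le\nu-k+2$, or if $r\le\nu$ and $2w\ge u+k-2$, then
\[
q^{k-o(1)}\le C(N,q,\{w_1,\ldots,w_t\})=o(q^k).
\]
\item[(3)] For perfect hash families, $p_t(N,q)=\Theta(q^k)$ if $2r\ge t$, and $q^{k-o(1)}\le p_t(N,q)=o(q^k)$ if $2r\le t-k+1$.
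\end{itemize}
\end{theorem}

Part (1) removes the loss $q^{o(1)}$ from Theorem~\ref{thm:WG} for at least half of the lengths with each exponent $k$, whatever the type. Parts (2) and (3) extend Theorem~\ref{thm:WZG} to every exponent. In several infinite families the two ranges are complementary.

\begin{corollary}\label{cor:exact}
Suppose that $k=2$, or that $2w\ge u+k-2$, or that $k=3$ and the type is $\{1,\ldots,1\}$ with $t$ even. Then $C(N,q,\{w_1,\ldots,w_t\})$ is $\Theta(q^k)$ if $r>\nu$, and is $o(q^k)$ otherwise.
\end{corollary}

For example, $p_4(7,q)=o(q^3)$ and $p_4(8,q)=\Theta(q^3)$. Also $C(6,q,\{2,3\})=\Theta(q^2)$, which was the first unsolved case in~\cite{WZG}.

The constructions in \cite{WZG,WG} restrict one parameter of a linear code to a solution-free set. Such sets have density zero, so part (1) needs a different approach. We use a nonlinear code made of blocks of growing length, in which each block stores a short summary of the next one. Three ingredients come from earlier work. Eliminating $k-1$ parameters by means of spanning trees is an idea of Wei and Ge~\cite{WG}. The convexity argument goes back to Behrend~\cite{Be}. Restricting to words with typical letter frequencies, so that one can argue with marginal distributions, is familiar from the laser method~\cite{CW}. Our upper bound follows \cite{SG,GSW} in combining a regularity argument with a Johnson-type reduction.

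Section~\ref{sec:prelim} reduces Theorem~\ref{thm:main} to two statements about codes, Theorems~\ref{thm:code} and~\ref{thm:upper}. Section~\ref{sec:notation} sets up the proof of the first, which is carried out in Sections~\ref{sec:payload} and~\ref{sec:blocks}. The second is proved in Section~\ref{sec:upper}. Section~\ref{sec:conclusion} discusses the remaining cases.

\section{Preliminaries and Main Results}\label{sec:prelim}

Let $[n]=\{1,\ldots,n\}$. We view the columns of an array as the words of a code $\C\subset[q]^N$, and write $x_I$ for the restriction of a word $x$ to $I\subset[N]$.

A \emph{pattern} is a loopless multigraph $H$ whose edges are distinct elements of $[N]$. A \emph{realization} of $H$ in $\C$ is a family of words $(x^v)_{v\in V(H)}$ with $x^v_e=x^{v'}_e$ for every edge $e=vv'$. It is \emph{trivial} if all its words are equal.

The \emph{type graph} $G$ is the complete multipartite graph with parts of sizes $w_1,\ldots,w_t$. Call a pattern a \emph{$G$-pattern} if its vertex set is $V(G)$, its edge set is $[N]$, and each edge joins two vertices adjacent in $G$. An array with at least $u$ columns is a separating hash family exactly when its columns are distinct and no $G$-pattern has a realization by $u$ distinct words.

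The \emph{excess} of a partition of $V(H)$ into $p$ nonempty parts is the number of edges joining different parts, minus $(k-1)(p-1)$.

\begin{definition}
A pattern with at least two vertices is \emph{rigid} if every partition into at least two parts has excess at least $1$. It is \emph{robust} if, in addition, every partition into at least three parts has excess at least $2$.
\end{definition}

Rigid patterns are connected, so there are only finitely many up to renaming the vertices. Contracting a set of vertices of a rigid pattern, and deleting loops, gives a rigid pattern provided at least two vertices remain. Our construction is the following.

\begin{theorem}\label{thm:code}
Fix $N\ge k\ge2$. There is $c>0$ such that, for all large $q$, there is a code $\C\subset[q]^N$ with at least $cq^k$ words in which every realization of every robust pattern is trivial.
\end{theorem}

For the upper bound, call each of the graphs $K_{2,k}$ and $K_{1,1,k-1}$ a \emph{core}.

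\begin{theorem}\label{thm:upper}
If $G$ contains a core and $r-1$ edges, all pairwise vertex-disjoint, then $C(N,q,\{w_1,\ldots,w_t\})=o(q^k)$.
\end{theorem}

The next two lemmas translate these statements into conditions on $r$.

\begin{lemma}\label{lem:robust}
If $r>\nu$, then every $G$-pattern has a robust induced subpattern.
\end{lemma}

\begin{proof}
Suppose that a $G$-pattern $H$ has none. For nonempty $S\subset V(G)$, let $\ex(S)$ be the number of edges of $H$ inside $S$, minus $(k-1)(|S|-1)$. Fix a largest part $W$ of $G$, and let $g(S)=\max\{|S\setminus W|-1,0\}$. We show by induction on $|S|$ that
\[
\ex(S)\le\min\{(|S|-1)/2,\ g(S)\}.
\]
For $S=V(G)$ this gives $r\le\nu$, as required.

The case $|S|=1$ is clear. For a partition $S_1,\ldots,S_p$ of $S$, the number $\ex(S)$ equals $\sum_i\ex(S_i)$ plus the excess of the partition. If some partition into two parts has excess at most $0$, both bounds follow by induction.

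Otherwise every cut of $H[S]$ has at least $k$ edges. Since $H[S]$ is not robust, some partition into $p\ge3$ parts has excess at most $1$. Hence $\ex(S)\le(|S|-p)/2+1\le(|S|-1)/2$. If $p-1$ of the parts were contained in $W$, there would be no edges between those parts, and the excess would be at least $k(p-1)-(k-1)(p-1)\ge2$. So at least two parts are not contained in $W$, and $\ex(S)\le\sum_i g(S_i)+1\le g(S)$.
\end{proof}

\begin{lemma}\label{lem:core}
The hypothesis of Theorem~\ref{thm:upper} holds in each of the following cases: (a) $r\le\nu-k+2$; (b) $r\le\nu$ and $2w\ge u+k-2$; (c) $G=K_t$ and $2r\le t-k+1$.
\end{lemma}

\begin{proof}
In case (c) we only need $k+1+2(r-1)\le t$ vertices. In case (b), at least $r+1$ vertices lie outside a largest part $W$, and $w\ge k+(u-w-2)\ge k+r-1$. Two of these vertices and $k$ vertices of $W$ give $K_{2,k}$, and $r-1$ others can be matched into the rest of $W$.

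For (a), note that a set $S$ of at least $k+1$ vertices contains a core if each part of $G$ misses at least $k$ vertices of $S$. Indeed, either two vertices of $S$ lie in one part and have $k$ common neighbours in $S$, or $S$ is a clique.

The matching number of $G$ is $\min\{\lfloor u/2\rfloor,u-w\}$. If it equals $\nu+1$, take $r+k-1$ disjoint edges and let $S$ consist of the ends of $k$ of them. Otherwise $u$ is odd and $w\le(u-1)/2=\nu$. Take a triangle with vertices in three largest parts. In the rest of $G$, each part has at most $(u-3)/2$ vertices, so there is a perfect matching. It has $\nu-1\ge(r-1)+(k-2)$ edges. Let $S$ consist of the triangle and the ends of $k-2$ of these edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $r>\nu$, then by Lemma~\ref{lem:robust} no $G$-pattern has a realization by distinct words in the code of Theorem~\ref{thm:code}. With \eqref{eq:BESZ}, this proves (1). For perfect hash families, $r>\nu$ means $2r\ge t$. The bounds $o(q^k)$ follow from Theorem~\ref{thm:upper} and Lemma~\ref{lem:core}, and the bounds $q^{k-o(1)}$ are Theorem~\ref{thm:WG}.
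\end{proof}

We shall use the following theorem of Nash-Williams and Tutte.

\begin{lemma}\label{lem:NWT}
(See \cite{NW,Tu}.) A multigraph has $j$ edge-disjoint spanning trees if and only if every partition of its vertices into $p$ parts has at least $j(p-1)$ edges joining different parts.
\end{lemma}

\section{Notations and Outline}\label{sec:notation}

\subsection{Shores and classes}

Let $H$ be a robust pattern on $V$, and let $\partial S$ be the set of edges with exactly one end in $S$. A \emph{shore} is a set $S\subset V$ with $|\partial S|=k$. Two vertices are \emph{equivalent} if no shore contains exactly one of them. The equivalence classes are called \emph{classes}. The \emph{branches} of a class $K$ are the maximal shores disjoint from $K$.

\begin{lemma}\label{lem:shore}
\begin{itemize}
\item[(1)] The branches of $K$ partition $V\setminus K$, and every edge leaving a branch ends in $K$.
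\item[(2)] For each shore $S$, the ends in $S$ of the edges of $\partial S$ lie in one class $K(S)\subset S$, and $V\setminus S$ is a branch of $K(S)$.
\item[(3)] If $S$ is a shore with $|S|\ge2$, then $H[S]$ is rigid. If the ends of an edge $e$ are equivalent, then $H-e$ is rigid.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S,S'$ be shores that are neither equal nor complementary. They cut $V$ into three or four nonempty parts, with $|\partial S\cup\partial S'|\le2k$ edges between them. By robustness, four parts need $3k-1>2k$ edges and three parts need $2k$. So there are exactly three parts, and $\partial S\cap\partial S'=\emptyset$.

(1) Every vertex outside $K$ lies in a shore disjoint from $K$. For distinct branches $S,S'$, the sets $S\setminus S'$, $S'\setminus S$ and $V\setminus(S\cup S')$ are nonempty, so $S\cap S'=\emptyset$. An edge joining $S$ to $S'$ would lie in $\partial S\cap\partial S'$.

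(2) Take $e\in\partial S$, and let $K\subset S$ be the class of its end in $S$. The shore $V\setminus S$ lies in a branch $S'$ of $K$. Since $e\in\partial S\cap\partial S'$, we have $S'=V\setminus S$. Now apply (1).

(3) Add the part $V\setminus S$ to a partition of $S$ into at least two parts. This raises the excess by exactly $1$, to a value of at least $2$. For the second claim, every cut containing $e$ has at least $k+1$ edges, and every partition into three or more parts has excess at least $2$.
\end{proof}

\subsection{Lifts and offsets}

Let $L$ be an $N\times k$ matrix whose entries are $d=kN$ distinct indeterminates $T_1,\ldots,T_d$, and let $\K=\mathbb R(T_1,\ldots,T_d)$. We write $L_e$ for row $e$, and $L_I$ for the submatrix formed by the rows in $I$.

Fix an integer $n\ge2$ and a prime $p$, to be chosen below. Choose $\theta_1,\ldots,\theta_d$ so that $\theta_i$ has degree $n$ over $\F_p(\theta_1,\ldots,\theta_{i-1})$, and let $\F=\F_p(\theta_1,\ldots,\theta_d)$. Thus $|\F|=p^{n^d}$. Every $a\in\F$ is the value at $\theta$ of a unique polynomial $\widehat a\in\mathbb Z[T]$ with coefficients in $\{0,\ldots,p-1\}$ and degree less than $n$ in each variable. We call $\widehat a$ the \emph{lift} of $a$. The \emph{carry} $c(a,b)=(\widehat a+\widehat b-\widehat{a+b})/p$ has coefficients in $\{0,1\}$.

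Each $k\times k$ minor of $L$ is a nonzero multilinear polynomial with coefficients $\pm1$, so it does not vanish at $\theta$. Hence every projection of the linear code
\[
\D=L(\theta)\,\F^k\subset\F^N
\]
to $k$ coordinates is a bijection. For $X\in\D$, lift each coordinate and write
\[
\widehat X=L\,\xi(X)+O(X),\qquad\text{where }\xi(X)=L_{[k]}^{-1}\widehat X_{[k]}\in\K^k.
\]
We call $O(X)\in\K^N$ the \emph{offset} of $X$.

\begin{lemma}\label{lem:offsets}
With $B=2(k+1)!+1$, there are at most $\big(p^{(n+1)^d-n^d}B^{(n+1)^d}\big)^N$ different offsets.
\end{lemma}

\begin{proof}
The first $k$ coordinates of $O(X)$ vanish. For $e>k$ we have $O(X)_e=D_e/\det L_{[k]}$, where $D_e$ is the minor of the matrix $(L\mid\widehat X)$ on the rows $[k]\cup\{e\}$. The polynomial $D_e$ has degree at most $n$ in each variable, its coefficients are at most $(k+1)!\,p$ in absolute value, and $D_e(\theta)=0$ because $X\in\D$. So its reduction modulo $p$ lies in the kernel of a surjective linear map $\F_p^{(n+1)^d}\to\F$. Each reduction comes from at most $B^{(n+1)^d}$ such polynomials.
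\end{proof}

\subsection{Letters}

Let $\J$ be the family of subsets of $[N]$ of size $1$ or $2$. A \emph{letter} is an element
\[
\lambda=\big(s,(X^J)_{J\in\J}\big)\in\Lambda:=\F\times\D^{\J}.
\]
We call $s$ its \emph{payload} and $(X^J)_J$ its \emph{free part}. Its \emph{symbol} in coordinate $e\in[N]$ is
\[
\lambda_e=\big(X^J_e+s\cdot\mathbf 1_{e\in J}\big)_{J\in\J}\in\Sigma:=\F^{\J}.
\]
A letter is determined by its payload together with any $k$ of its symbols.

The \emph{label} of $\lambda$ is the list of all offsets $O(X^J)$ and all carries $c(X^J_e,s)$ with $e\in J\in\J$. Choose $n$ so that $N|\J|((n+1)^d-n^d)\le n^d/16$. By Lemma~\ref{lem:offsets}, we can then choose $p$ so large that
\begin{equation}\label{eq:labels}
\text{there are at most $|\F|^{1/8}$ different labels.}
\end{equation}
From now on $\F$, $\Lambda$ and $\Sigma$ are fixed. They do not depend on $q$.

\subsection{An outline of the proof of Theorem~\ref{thm:code}}

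Section~\ref{sec:payload} considers a random realization of a robust pattern by uniformly distributed letters. We show that if equivalent vertices have equal labels, then they have equal payloads. By \eqref{eq:labels}, a payload can hold much more information than a label.

In Section~\ref{sec:blocks}, a word is a sequence of blocks of letters whose lengths double. The payloads of each block store the labels of the next one, so equality of labels passes from block to block. We therefore need to fix the labels only in the first block, which costs a constant factor.

\section{The Payload Lemma}\label{sec:payload}

All random variables in this section take finitely many values, and equalities between them are meant with probability $1$. In particular, expectations of elements of $\K$ are well defined.

\begin{lemma}\label{lem:convex}
Let $H$ be a rigid pattern, and let $(\xi^v)_{v\in V(H)}$ be random vectors in $\K^k$ with $L_e\xi^v=L_e\xi^{v'}$ for every edge $e=vv'$. If $\E(\xi^v_k)^2$ does not depend on $v$, then all $\xi^v$ are equal.
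\end{lemma}

\begin{proof}
We substitute for $L$ a real matrix with rows $(b_e,a_e)\in\mathbb R^{k-1}\times\mathbb R$. Orient the edges, and let $e^+,e^-$ be the ends of $e$. Consider the linear forms
\[
\phi_e(\zeta)=b_e\cdot(\zeta^{e^+}-\zeta^{e^-})\qquad\text{on }(\mathbb R^{k-1})^{V(H)}.
\]
For each edge $f$, Lemma~\ref{lem:NWT} gives $k-1$ edge-disjoint spanning trees in $H-f$. If $b_e$ is the $i$th unit vector on the $i$th tree, then the forms $\phi_e$ with $e\ne f$ vanish simultaneously only on constant $\zeta$. The same therefore holds, for every $f$, whenever $b$ lies outside a proper algebraic set.

Fix such a $b$. Each $\phi_f$ is a linear combination of the other forms. So there is a relation $\sum_e\omega_e\phi_e=0$ in which every $\omega_e$ is nonzero. Define $c_v$ by the identity
\[
\sum_e\omega_ea_e(y_{e^+}-y_{e^-})=\sum_vc_vy_v .
\]
Since $H$ is connected, the linear map $a\mapsto c$ is onto the space of vectors with sum zero. Fix a vertex $v_0$. Then for all $a$ in a nonempty open set, $c_v>0$ for every $v\ne v_0$.

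Take such an $a$ for which all values of all $\xi^v$ are defined at $(b,a)$. Let $(\zeta^v,y_v)\in\mathbb R^{k-1}\times\mathbb R$ be the value of $\xi^v$ there. Summing the edge equations with weights $\omega_e$ gives $\sum_vc_vy_v=0$. Hence
\[
\E\sum_{v\ne v_0}c_v(y_v-y_{v_0})^2=\sum_vc_v\,\E y_v^2=0.
\]
So all $y_v$ are equal. Then $\phi_e(\zeta)=0$ for every $e$, so all $\zeta^v$ are equal too. The points $(b,a)$ that we have used do not lie in a proper algebraic set. Therefore the $\xi^v$ are equal as rational functions.
\end{proof}

The next lemma needs no assumption on the offset of a vertex of degree $k$. This is essential, because the word at such a vertex can be freely adapted to its neighbours.

\begin{lemma}\label{lem:moment}
Let $H$ be a rigid pattern and $K\subset V(H)$. Suppose that every vertex outside $K$ has degree $k$ and has all its neighbours in $K$. Let $(X^v)$ be a random realization of $H$ in $\D$, with each $X^v$ uniformly distributed. If all $X^v$ with $v\in K$ have the same offset, then the realization is trivial.
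\end{lemma}

\begin{proof}
Let $R$ be the common offset, which is a random vector. For $v\in K$ put $\xi^v=\xi(X^v)$. For $z\notin K$, let $I$ be the set of its $k$ edges, and put $\xi^z=L_I^{-1}(\widehat X^z_I-R_I)$. Then $L_e\xi^v=\widehat X^v_e-R_e$ for every vertex $v$ and every edge $e$ at $v$. So the $\xi^v$ satisfy the edge equations of Lemma~\ref{lem:convex}.

Let $X$ be uniform in $\D$, let $z\notin K$, and let $e,f\in I$. If $v\in K$ is the other end of $e$, then
\[
\E\big[\widehat X^z_eR_f\big]=\E\big[\widehat X^v_e\,O(X^v)_f\big]=\E\big[\widehat X_e\,O(X)_f\big].
\]
We also have $\E[\widehat X^z_e\widehat X^z_f]=\E[\widehat X_e\widehat X_f]$ and $\E[R_eR_f]=\E[O(X)_eO(X)_f]$. Expanding the product gives
\[
\E\big[(L_e\xi^z)(L_f\xi^z)\big]=\E\big[(L_e\xi(X))(L_f\xi(X))\big].
\]
Since $L_I$ is invertible, $\xi^z$ has the same second moments as $\xi(X)$. The same is clearly true of $\xi^v$ for $v\in K$.

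By Lemma~\ref{lem:convex}, all $\xi^v$ are equal. So all $\widehat X^v$ with $v\in K$ are equal. Each other word agrees with their common word in $k$ coordinates, and hence equals it.
\end{proof}

\begin{lemma}\label{lem:constant}
Let $H$ be a robust pattern on $V$. Let $(X^v)_{v\in V}$ be random words, each uniform in $\D$, such that equivalent vertices have the same offset. Call an edge $e=vv'$ \emph{satisfied} if $X^v_e=X^{v'}_e$.
\begin{itemize}
\item[(1)] If all edges inside a shore $S$ are satisfied, then $X^v$ is constant on $S$.
\item[(2)] If all edges are satisfied, except possibly one edge with equivalent ends, then $X^v$ is constant on $V$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (1) by induction on $|S|$, the case $|S|=1$ being clear. By Lemma~\ref{lem:shore}, the set $S\setminus K(S)$ is a disjoint union of branches of $K(S)$. By induction, $X^v$ is constant on each of them. Contract each of these branches in the rigid pattern $H[S]$. The result satisfies the hypotheses of Lemma~\ref{lem:moment} with $K=K(S)$.

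For (2), let $K$ be the class containing the exceptional edge, or any class if there is no such edge. Delete the exceptional edge, which leaves a rigid pattern. By (1), $X^v$ is constant on each branch of $K$. Contract the branches and apply Lemma~\ref{lem:moment}.
\end{proof}

Call a family of letters $(\lambda^v)_{v\in V}$ \emph{compatible} with $H$ if $\lambda^v_e=\lambda^{v'}_e$ for every edge $e=vv'$, and equivalent vertices have the same label. We write $\lambda^v=(s^v,(X^{v,J})_J)$.

\begin{lemma}\label{lem:payload}
(Payload lemma.) Let $H$ be a robust pattern, and let $(\lambda^v)$ be a random compatible family with each $\lambda^v$ uniform in $\Lambda$.
\begin{itemize}
\item[(1)] Equivalent vertices have the same payload.
\item[(2)] If all vertices have the same payload, then all $\lambda^v$ are equal.
\end{itemize}
\end{lemma}

\begin{proof}
Part (2) is Lemma~\ref{lem:constant}(2), applied to $(X^{v,J})_v$ for each $J$. We prove (1) in three steps.

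\emph{Step 1: if the ends of an edge $e=xy$ are equivalent, then $s^x=s^y$.}
Take $J=\{e\}$. The words $X^{v,J}$ satisfy every edge other than $e$, so they are all equal by Lemma~\ref{lem:constant}(2). The equation $X^{x,J}_e+s^x=X^{y,J}_e+s^y$ now gives $s^x=s^y$.

\emph{Step 2: if $S$ is a shore and the payload is constant on $K(S)$, then all neighbours of $S$ outside $S$ have the same payload.}
Let $e=xx'$ and $f=yy'$ be distinct edges of $\partial S$, with $x',y'\in S$. Put $s'=s^{x'}=s^{y'}$ and $J=\{e,f\}$. By Lemma~\ref{lem:constant}(1), $X^{v,J}$ has a constant value $X'$ on $S$ and a constant value $X$ on $V\setminus S$. Thus
\[
(X_e+s^x,\ X_f+s^y)=(X'_e+s',\ X'_f+s').
\]
The right-hand side is uniform in $\F^2$, because $\lambda^{x'}$ is uniform and $k\ge2$. For the same reason, $(X_e+s^x,X_f+s^x)$ and $(X_e+s^y,X_f+s^y)$ are uniform in $\F^2$.

Let $A$ and $B$ be the lifts of $X_e+s^x$ and $X_f+s^x$, and let $\Delta=\widehat{s^y}-\widehat{s^x}$. The vertices $x,y$ are equivalent by Lemma~\ref{lem:shore}(2), so their carries agree. Hence the lifts of $X_e+s^y$ and $X_f+s^y$ are $A+\Delta$ and $B+\Delta$. It follows that
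\[
(A,B),\qquad(A,B+\Delta),\qquad(A+\Delta,B+\Delta)
\]
have the same distribution. Use the standard inner product on coefficient vectors. Comparing the first two pairs gives $\E\langle A,\Delta\rangle=0$. Comparing the first and the third gives $\E\|A+\Delta\|^2=\E\|A\|^2$. Therefore $\E\|\Delta\|^2=0$, and $s^x=s^y$.

\emph{Step 3: the payload is constant on $K(S)$ for every shore $S$.}
We use induction on $|S|$. Any two vertices of $K(S)$ are joined by a path in $H[S]$. This path consists of edges inside $K(S)$ and of excursions through branches $S'\subsetneq S$ of $K(S)$. The payload does not change along the edges, by Step 1. It has the same value at both ends of each excursion, by the induction hypothesis for $S'$ and Step 2.

Finally, if $H$ has a shore, then every class has a branch $S'$ and equals $K(V\setminus S')$. If $H$ has no shore, then Step 1 and connectedness suffice.
\end{proof}

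\section{From Letters to Codes}\label{sec:blocks}

A \emph{block} of length $m$ is an element of $\Lambda^m$. Its payloads form its \emph{payload vector} in $\F^m$.

Fix $\eta>0$ so small that, for every $m$, a Hamming ball of radius $\eta m$ in $\Lambda^m$ has at most $|\F|^{m/8}$ elements. Greedy choices then give the following two objects for each $m$.
\begin{itemize}
\item A colouring of $\Lambda^m$ with at most $|\F|^{m/8}$ colours, in which distinct blocks at distance at most $\eta m$ have different colours.
\item A set $\Gamma_m\subset\F^m$ with at least $|\F|^{7m/8}$ elements, any two of which are at distance more than $\eta m$.
\end{itemize}
The \emph{digest} of a block consists of its colour and the sequence of labels of its letters. By \eqref{eq:labels}, blocks of length $m$ have at most $|\F|^{m/4}$ different digests.

Call a block \emph{$\delta$-typical} if every letter of $\Lambda$ occurs in it with frequency within $\delta$ of $1/|\Lambda|$.

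\begin{lemma}\label{lem:typical}
There is $\delta>0$ such that the following holds for every robust pattern $H$ and every $m$. Let $(B^v)_{v\in V(H)}$ be $\delta$-typical blocks of length $m$ whose letters in each position are compatible with $H$.
\begin{itemize}
\item[(1)] The payload vectors of equivalent vertices are at distance at most $\eta m$.
\item[(2)] If all payload vectors are equal, then any two of the blocks are at distance at most $\eta m$.
\end{itemize}
\end{lemma}

\begin{proof}
Choosing a position uniformly at random gives a probability distribution on the finite set of compatible families. Suppose that (1) or (2) fails for arbitrarily small $\delta$. As there are finitely many patterns, we may assume that the same statement fails for the same pattern and the same two vertices. A convergent subsequence of the distributions then has a limit with uniform marginals, and this limit violates Lemma~\ref{lem:payload}.
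\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
Fix an integer $m_0\ge6/\delta^2$. Given a large $q$, let $m$ be the largest multiple of $m_0$ with $|\Sigma|^m\le q$. Let $h$ be the largest integer with $2^hm_0\le m$. Put $m_j=2^jm_0$ for $j<h$, and $m_h=m-(2^h-1)m_0$. Then
\[
\sum_{j=0}^hm_j=m,\qquad m_{j+1}\le2m_j,\qquad\sum_{j=0}^h\frac1{m_j}\le\frac3{m_0}.
\]
For $j<h$, fix an injection $\psi_j$ from the digests of blocks of length $m_{j+1}$ into $\Gamma_{m_j}$. It exists because $m_{j+1}/4\le7m_j/8$.

\emph{The code.} Take vectors $\rho_j\in\F^{m_j}$ for $0\le j\le h$. We form blocks $B_h,B_{h-1},\ldots,B_0$ in this order, with $B_j$ of length $m_j$. The free parts of all letters are arbitrary. The payload vector of $B_h$ is $\rho_h$, and for $j<h$ the payload vector of $B_j$ is
\[
\rho_j+\psi_j(\text{digest of }B_{j+1}).
\]
The associated word has, in coordinate $e\in[N]$, the sequence of the $e$th symbols of all $m$ letters. This is an element of $\Sigma^m$, which we regard as a subset of $[q]$.

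There are $|\Sigma|^{km}$ choices of the free parts. They give distinct words, since $B_h,\ldots,B_0$ can be recovered from the word one after another.

Choose all $\rho_j$ and all free parts independently and uniformly at random. Then each $B_j$ is uniform in $\Lambda^{m_j}$. By Chebyshev's inequality, it fails to be $\delta$-typical with probability at most $1/(\delta^2m_j)$. So we can fix the $\rho_j$ in such a way that at least half of the words have only $\delta$-typical blocks. Among these words, keep those for which $B_0$ has the most common digest. The resulting code $\C$ satisfies
\[
|\C|\ge\frac{|\Sigma|^{km}}{2|\F|^{m_0/4}}\ge\frac{q^k}{2|\F|^{m_0/4}|\Sigma|^{km_0}}.
\]

\emph{Realizations.} Consider a realization in $\C$ of a robust pattern $H$, and let $B^v_j$ be the blocks of the word at $v$.

First we show, by upward induction on $j$, that equivalent vertices have the same digest in block $j$. For $j=0$ this holds by construction. If it holds for some $j<h$, then the letters in each position of block $j$ are compatible with $H$. By Lemma~\ref{lem:typical}(1), the payload vectors of equivalent vertices are at distance at most $\eta m_j$. These vectors lie in $\rho_j+\Gamma_{m_j}$, so they are equal. Since $\psi_j$ is injective, the claim follows for $j+1$.

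Next we show, by downward induction on $j$, that $B^v_j$ does not depend on $v$. The payload vector of $B^v_j$ does not depend on $v$, by construction if $j=h$ and by the induction hypothesis otherwise. By Lemma~\ref{lem:typical}(2), any two of the blocks $B^v_j$ are at distance at most $\eta m_j$. Equivalent vertices have blocks of the same colour, so they have the same block.

Now consider an edge with inequivalent ends. It lies in $\partial S$ for some shore $S$. By Lemma~\ref{lem:shore}(2), all $k$ edges of $\partial S$ join the same two classes. The blocks of these classes therefore have the same payload vector and the same symbols in $k$ coordinates, so they are equal. Since $H$ is connected, the induction step is complete. Hence the realization is trivial.
\end{proof}

\section{The Upper Bound}\label{sec:upper}

We begin with a regularity lemma for set systems. Its proof is the usual energy increment, as in \cite{FK,AFKS}. For $S_a,P\subset[q]$, write $d_a(P)=|S_a\cap P|/|P|$.

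\begin{lemma}\label{lem:reg}
For every $\eps\in(0,1)$ and every function $\beta:\mathbb N\to(0,1)$, there is $M_0$ with the following property. Let $(S_a)_{a\in A}$ be a finite family of subsets of $[q]$, and let $\mu$ be a probability measure on $A$. Then there are $M\le M_0$, a partition $\PP$ of $[q]$ into at most $M$ parts, a set of \emph{good} pairs $(a,P)\in A\times\PP$, and a set of \emph{exceptional} pairs $(a,b)\in A^2$, such that:
\begin{itemize}
\item[(1)] if $(a,P)$ is good, then $|P|\ge\eps q/M$ and $d_a(P)\ge\eps$;
\item[(2)] the sum of $\mu(a)|S_a\cap P|$ over all pairs $(a,P)$ that are not good is at most $3\eps q$;
\item[(3)] the exceptional pairs have $\mu\times\mu$-measure at most $\beta(M)$;
\item[(4)] if $(a,P)$ and $(b,P)$ are good and $(a,b)$ is not exceptional, then
\[
|S_a\cap S_b\cap P|\ge d_a(P)\,d_b(P)\,|P|/24.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $f_a$ be the indicator function of $S_a$, and let $f_a^{\PP}$ be obtained by averaging it over the parts of $\PP$. Inner products refer to the uniform measure on $[q]$. The \emph{energy} $\E_a\|f_a^{\PP}\|^2$ lies in $[0,1]$. If some $Y\subset[q]$ satisfies $\E_a\langle f_a-f_a^{\PP},1_Y\rangle^2>\zeta$, then refining $\PP$ by $Y$ raises the energy by more than $\zeta$. So every partition has a refinement, with at most $2^{1/\zeta}$ times as many parts, for which there is no such $Y$.

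Start with the trivial partition and apply this repeatedly, taking $\zeta=\beta(M)\eps^6/(576M^3)$ when the current bound on the number of parts is $M$. Within $12/\eps^3+1$ rounds we obtain a partition $\PP$ with at most $M$ parts and a refinement $\PP'$ such that, with $f'_a=f_a^{\PP'}$,
\[
\E_a\|f'_a-f_a^{\PP}\|^2\le\eps^3/12,\qquad\E_a\langle f_a-f'_a,1_Y\rangle^2\le\zeta\quad\text{for all }Y.
\]

Call $(a,P)$ good if it satisfies the two inequalities in (1), and $f'_a\ge d_a(P)/2$ on at least two thirds of $P$. Failures of each inequality in (1) contribute at most $\eps q$ to the sum in (2). A pair that fails only the last condition contributes at least $\eps^2|P|/(12q)$ to $\|f'_a-f_a^{\PP}\|^2$. So these pairs also contribute at most $\eps q$, and (2) follows.

Call $(a,b)$ exceptional if $|\langle f_a-f'_a,1_{S_b\cap P}\rangle|>\eps^3/(24M)$ for some $P\in\PP$. Markov's inequality gives (3). If $(a,P)$ and $(b,P)$ are good, then
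\[
\langle f'_a,1_{S_b\cap P}\rangle=\langle f'_a,f'_b1_P\rangle\ge\frac{d_a(P)d_b(P)|P|}{12q}\ge\frac{\eps^3}{12M}.
\]
This gives (4).
\end{proof}

Call a code \emph{$k$-determined} if distinct words agree in fewer than $k$ coordinates. In such a code, at most $q^{k-i}$ words have prescribed values in $i\le k$ given coordinates.

Fix pairwise disjoint sets of coordinates
\[
E,\quad A_1,\ldots,A_j,\quad\{b_1\},\ldots,\{b_j\},\qquad\text{where }|E|\le1,\ \ j=k-|E|,\ \ |A_i|=k-1.
\]
A \emph{core tuple} is a tuple of words $(x,y,z^1,\ldots,z^j)$ with
\[
y_E=x_E,\qquad z^i_{A_i}=x_{A_i},\qquad z^i_{b_i}=y_{b_i}\qquad(i\in[j]).
\]
The underlying graph is $K_{2,k}$ if $E=\emptyset$, and $K_{1,1,k-1}$ otherwise. In a $k$-determined code, a core tuple is determined by $x$ and $y$.

\begin{lemma}\label{lem:count}
For every $\alpha\in(0,1]$ there is $c(\alpha)>0$ such that every $k$-determined code $\C$ with at least $\alpha q^k$ words has at least $c(\alpha)q^{k+j}$ core tuples.
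\end{lemma}

\begin{proof}
Put $\gamma=\alpha/(10k)$ and $\zeta=(\gamma/24)^j\gamma^3/4$. For $e\in[q]^E$ and $a\in[q]^{k-1}$, let
\[
W_e=\{(y_{b_1},\ldots,y_{b_j}):y\in\C,\ y_E=e\},\qquad S_{i,a}=\{z_{b_i}:z\in\C,\ z_{A_i}=a\}.
\]
For many words $x$, we shall find many points of $W_{x_E}$ in $\prod_iS_{i,x_{A_i}}$. Each such point gives a core tuple.

\emph{Choosing partitions.} Consider a system $\mathcal Q=(\mathcal Q_e)_e$ of partitions of $[q]$. A \emph{box} over $e$ is a product of $j$ parts of $\mathcal Q_e$, and its \emph{density} is the proportion of its points that lie in $W_e$. The \emph{energy} of $\mathcal Q$ is the average, over $(e,b)\in[q]^E\times[q]^j$, of the squared density of the box over $e$ containing $b$. Let $\mathcal E(\ell)\in[0,1]$ be the largest energy of a system of partitions with at most $\ell$ parts each.

Let $M_0(\ell)$ be given by Lemma~\ref{lem:reg} for $\eps=\gamma/(16k\ell)$ and the constant function $\beta=\eps$. Put $\ell'=\ell M_0(\ell)$ and $F(\ell)=\ell'2^{j(\ell')^j}$. Iterating $F$, we find $\ell$, bounded in terms of $\alpha$ and $k$, with $\mathcal E(F(\ell))\le\mathcal E(\ell)+\zeta$. Take a system attaining $\mathcal E(\ell)$, with possibly empty parts $Q_{e,1},\ldots,Q_{e,\ell}$.

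Apply Lemma~\ref{lem:reg} to all the sets $S_{i,a}$ and $Q_{e,l}$, giving each $S_{i,a}$ weight $1/(2jq^{k-1})$ and each $Q_{e,l}$ weight $1/(2\ell q^{|E|})$. Let $\PP$ be the resulting partition. Let $\mathcal R_e$ be the common refinement of $\mathcal Q_e$ and $\PP$, which has at most $\ell'$ parts.

Call a box of $\mathcal R$ \emph{irregular} if it has a product subset that keeps at least a $\gamma/24$ fraction of each side and has density smaller by more than $\gamma/2$. Refine $\mathcal R_e$ by the sides of one such subset for each irregular box over $e$. This gives at most $F(\ell)$ parts. If a fraction $\sigma$ of the pairs $(e,b)$ lie in irregular boxes, the energy rises by at least $\sigma(\gamma/24)^j\gamma^2/4$. The energy of $\mathcal R$ is at least $\mathcal E(\ell)$, so $\sigma\le\gamma$.

\emph{Discarding words.} For $x\in\C$, put $S_i=S_{i,x_{A_i}}$. Let $P_i\in\PP$ and $Q_i\in\mathcal Q_{x_E}$ be the parts containing $x_{b_i}$, and put $R_i=P_i\cap Q_i$. We identify $S_i$ and $Q_i$ with their indices in the set system. Discard $x$ in any of the following cases.
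\begin{itemize}
\item[(i)] For some $i$, one of $(S_i,P_i)$ and $(Q_i,P_i)$ is not good, or $(S_i,Q_i)$ is exceptional.
\item[(ii)] For some $i$, $|S_i\cap P_i|<\gamma|P_i|$ or $|R_i|<\gamma q/\ell'$.
\item[(iii)] The box $\prod_iR_i$ over $x_E$ is irregular or has density less than $\gamma$.
\end{itemize}
We count these words using that $\C$ is $k$-determined. By Lemma~\ref{lem:reg}(2) and (3), the three alternatives in (i) remove at most $6j\eps q^k$, $6j\ell\eps q^k$ and $4j\ell\eps q^k$ words, respectively. Their total is at most $\gamma q^k$. Case (ii) removes at most $2j\gamma q^k$ words, and case (iii) removes at most $2\gamma q^k$. So at least $\alpha q^k/2$ words remain.

For a remaining word, Lemma~\ref{lem:reg}(4) gives $|S_i\cap R_i|\ge\gamma|R_i|/24$ for every $i$. Its box is not irregular, so $\prod_i(S_i\cap R_i)$ contains at least $\frac\gamma2\big(\gamma^2q/(24\ell')\big)^j$ points of $W_{x_E}$.
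\end{proof}

Now fix $g\ge0$ and further sets of coordinates $B_h,B'_h,\{c_h\}$ for $h\in[g]$, with $|B_h|=|B'_h|=k-1$. They are to be disjoint from each other and from the earlier sets.

\begin{lemma}\label{lem:ears}
Fix $\alpha\in(0,1]$ and let $q$ be large. Every $k$-determined code $\C$ with at least $\alpha q^k$ words contains a core tuple and words $v^h,\bar v^h$ $(h\in[g])$, all distinct, with
\[
v^h_{B_h}=y_{B_h},\qquad\bar v^h_{B'_h}=z^1_{B'_h},\qquad v^h_{c_h}=\bar v^h_{c_h}.
\]
\end{lemma}

\begin{proof}
Only $O(q^{k+j-1})$ core tuples contain a repeated word. Indeed, $z^i=z^{i'}$ with $i\ne i'$ implies $z^i=x$, since $2k-2\ge k$. If $x=y$ or $x=z^i$, then $y_{b_i}=x_{b_i}$, which leaves at most $q^{j-1}$ choices of $y$ for each $x$. If $y=z^i$, then $y$ agrees with $x$ on $A_i\cup E$, which leaves at most $q^{1-|E|}\le q^{j-1}$ choices. With Lemma~\ref{lem:count}, this settles the case $g=0$.

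Let $g\ge1$. For $h\in[g]$ and $a\in[q]^{k-1}$, put
\[
S_{h,a}=\{v_{c_h}:v\in\C,\ v_{B_h}=a\},\qquad S'_{h,a}=\{v_{c_h}:v\in\C,\ v_{B'_h}=a\}.
\]
Apply Lemma~\ref{lem:reg} to these $2gq^{k-1}$ sets, with the uniform measure and
\[
\eps=\frac{\alpha}{12g},\qquad\beta(M)=\frac{c_M}{8g^2},\qquad\text{where }c_M=c\Big(\frac{\alpha}{2M^g}\Big)\le1.
\]
Discard a word $v$ if, for some $h$, the part containing $v_{c_h}$ fails to form a good pair with $S_{h,v_{B_h}}$ or with $S'_{h,v_{B'_h}}$. This removes at most $6g\eps q^k=\alpha q^k/2$ words. Among the others, there is a subcode $\C'$ of at least $\alpha q^k/(2M^g)$ words in which the part containing $v_{c_h}$ depends only on $h$. By Lemma~\ref{lem:count}, $\C'$ has at least $c_Mq^{k+j}$ core tuples.

At most $q^{2-|E|}$ core tuples have given values of $y_{B_h}$ and $z^1_{B'_h}$. To see this, note that there are at most $q$ choices of $y$. Then $z^1$ is determined by its values on $B'_h\cup\{b_1\}$. Finally, the values of $x$ on $A_1\cup E$ leave at most $q^{1-|E|}$ choices.

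Hence the pair $(S_{h,y_{B_h}},S'_{h,z^1_{B'_h}})$ is exceptional for some $h$ in at most
\[
\beta(M)\cdot4g^2q^{2k-2}\cdot q^{2-|E|}=c_Mq^{k+j}/2
\]
core tuples. Choose a core tuple of $\C'$ that is not among these and has no repeated word. By Lemma~\ref{lem:reg}(1) and (4), for each $h$ the two sets have at least $\eps^3q/(24M)$ common symbols.

Each common symbol gives words $v^h,\bar v^h\in\C$ that satisfy the required equations. At most one symbol gives $v^h=\bar v^h$, since $|B_h\cup B'_h|\ge k$. For each $h$ in turn, we avoid that symbol and the $c_h$th coordinates of all words chosen so far.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $\alpha>0$, and let $\C\subset[q]^N$ have at least $\alpha q^k$ words, with $q$ large. We find a realization of a $G$-pattern by distinct words. Name the vertices of the core in $G$ as in a core tuple. In particular, $y$ and $z^1$ are adjacent.

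To \emph{halve} the code at $I\subset[N]$, take a maximal family of disjoint pairs of words that agree on $I$, and keep only one word of each pair. The other word is its \emph{partner} at $I$. The family misses at most $q^{|I|}$ words, and no two of the missed words agree on $I$.

Suppose that halving at some set of $k$ unused coordinates keeps at least a $1/(4\binom Nk)$ fraction of the current code. Then do so, and mark these coordinates as used. Repeat this as long as possible, but at most $r$ times, and let $f$ be the number of repetitions. There are two cases.
\begin{itemize}
\item If $f<r$, delete the words covered by the maximal families for all sets of $k$ unused coordinates. At least half of the words remain, and they form a $k$-determined code on the unused coordinates. Let $G_0$ consist of the core and $g=r-1-f$ of the given disjoint edges.
\item If $f=r$, let $G_0$ be the single edge $yz^1$.
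\end{itemize}
Put $u_0=|V(G_0)|$. In the first case $u-u_0\ge2f$. In the second case $u-u_0=u-2\ge k+2r-3\ge f$.

Reserve $(k-1)(u_0-1)+r-f$ unused coordinates. By \eqref{eq:N}, the other unused coordinates can be split into $u-u_0-f$ sets of size $k-1$. Halve the code at each of these sets in turn. The final code still has $\Omega(q^k)$ words.

We now assign distinct words of the final code to $V(G_0)$, so that every reserved coordinate is an agreement along an edge of $G$. If $f=r$, there are $k-1$ reserved coordinates, and the pigeonhole principle suffices. If $f<r$, the number of reserved coordinates is $|E|+jk+g(2k-1)$, and we apply Lemma~\ref{lem:ears}. Here we use that $G$ is complete multipartite: the ends of each of the $g$ edges can be named $v^h,\bar v^h$ so that $v^h$ is adjacent to $y$ and $\bar v^h$ is adjacent to $z^1$.

We have halved exactly $u-u_0$ times. Match the sets used for halving with the vertices outside $G_0$. Each such vertex is adjacent to $y$ or to $z^1$, and we assign to it the partner of that word at the matched set. These partners were discarded at different steps, so all $u$ words are distinct. Every coordinate is now an agreement along an edge of $G$. So $\C$ is not a separating hash family of the given type.
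\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} answers Question~\ref{q:main} completely in the cases listed in Corollary~\ref{cor:exact}. It does not give a complete answer in general. For $k\ge3$, the undecided values of $r$ all lie in the range $\nu-k+2<r\le\nu$. For perfect hash families there are at most $\lfloor(k-1)/2\rfloor$ of them, however large $t$ is.

\begin{problem}
Let $k\ge3$ and $N=(k-1)(t-1)+r$ with $t-k+1<2r<t$. Decide whether $p_t(N,q)=\Theta(q^k)$.
\end{problem}

The smallest case is $p_3(5,q)$. The difficulty can be seen from a $3$-perfect hash family of length $2k-1$. Split its coordinates into two sets $A,B$ of size $k-1$ and one further coordinate $c$. Delete the $O(q^{k-1})$ words that agree with no other word on one of these three sets. No two remaining words agree on two of the sets, since a third word would then complete an unseparated triple.

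Regard each remaining word $x$ as an edge $x_Ax_B$ of a bipartite graph on $n=2q^{k-1}$ vertices. The words with a given value of $x_c$ form an induced matching. So a family with $\Omega(q^k)$ words would give a graph made of $\Omega(n^{1/(k-1)})$ induced matchings, each of size $\Omega(n)$. Such graphs are studied in the Ruzsa--Szemer\'edi problem. The best published construction that we know of has $n^{\Omega(1/\log\log n)}$ induced matchings of linear size~\cite{FLN,FHS}.

\end{document}
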